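\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Sch}{\mathcal S}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Fresnel Integrals and the Fundamental Solutions of a Generalized
Tricomi Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the formulas of Barros-Neto and Cardoso for the
fundamental solutions of $y\Delta+\p_y^2$ with pole on the hyperplane $y=0$.
All of them are obtained at once, in every dimension, by integrating in
$\tau$ an elementary identity for $\exp(i\tau(9|x|^2+4y^3))$. The proof also
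corrects, by a factor of 3, one of the constants in even dimensions.
\end{abstract}

\section{Introduction}

Let $x\in\R^n$, $n\ge1$, and $y\in\R$, and let
\begin{equation}
P=y\Delta_x+\frac{\p^2}{\p y^2}
\end{equation}
be the generalized Tricomi operator. This note concerns explicit solutions of
$Pu=\delta$, with $\delta$ the Dirac measure at the origin of $\R^{n+1}$. A
translation in $x$ moves the pole to any other point of $\{y=0\}$. Put
\[
Q=9|x|^2+4y^3,\qquad D^n_\pm=\{\pm Q>0\},\qquad a=\frac n2-\frac13 .
\]
We write $Q_\pm^{-a}$ for the distribution given by $|Q|^{-a}$ in $D^n_\pm$ and
by zero elsewhere; its precise meaning is recalled in Section \ref{pr}.

For $n=1$, Barros-Neto and Gelfand \cite{bg} used homogeneity to show that
suitable multiples of $Q_+^{-1/6}$ and $Q_-^{-1/6}$ are fundamental solutions.
Barros-Neto and Cardoso \cite{bc} extended this to all $n$. With
\begin{equation}\label{const}
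C_-=\frac{3^n\,\Gamma(4/3)}{2^{2/3}\pi^{n/2}\,\Gamma(1-a)},\qquad
C_+=-\frac{3^{n-2}\,\Gamma(a)}{2^{2/3}\pi^{n/2}\,\Gamma(2/3)},
\end{equation}
their result is that the tempered distributions
\begin{align}
F_-&=C_-Q_-^{-a},\label{Fm}\\
F^\sharp&=C_+\Big(Q_+^{-a}+2\cos\frac{n\pi}2\;Q_-^{-a}\Big),\label{Fs}\\
F_+&=\begin{cases}C_+Q_+^{-a}&\text{for $n$ odd},\\
3\,C_+Q_+^{-a}&\text{for $n$ even}\end{cases}\label{Fp}
\end{align}
are fundamental solutions of $P$, and that $F_\pm$ has support
$\overline{D^n_\pm}$. The factor 3 in (\ref{Fp}) is missing from the formula
printed in \cite{bc}; see the remarks in Section \ref{el}.

The proof in \cite{bc} solves Airy's equation on the Fourier side and then
inverts the transform by means of Weber--Schafheitlin integrals and
hypergeometric functions. A second derivation of $F_-$ is given in \cite{bc2}.
There the hypergeometric distributions of Delache and Leray \cite{dl} yield a
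solution with pole in $\{y<0\}$, and the pole is then moved to the origin, with
separate arguments for $n=1$, $n$ even, and $n$ odd. For more on poles off the
hyperplane, which we do not treat, see \cite{bg2,ya}.

Our proof consists in integrating the identity
\begin{equation}\label{key}
P\big(\tau^{a-1}e^{i\tau Q}\big)
=\frac{\p}{\p\tau}\big(36i\,\tau^{a+1}y\,e^{i\tau Q}\big)
\end{equation}
over $0<\tau<\infty$. The left side gives $P$ applied to a multiple of
$(Q+i0)^{-a}$. The right side gives a boundary term at infinity. That term is a
product of functions of one variable, each of which tends to a multiple of the
one-dimensional Dirac measure. Real and imaginary parts then give
(\ref{Fm})--(\ref{Fp}). The argument is the same for every $n$. It needs no
Fourier transform, and no special function other than $\Gamma$.

Section \ref{pr} computes the boundary term, and Section \ref{cx} carries out
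the integration. The three solutions are read off in Sections \ref{hy} and
\ref{el}, which completes the proof. Theorems 4.1 and 5.1 of \cite{bc} also
identify the partial Fourier transforms of $F_-$ and $F^\sharp$, and we recover
these in Section \ref{ft}. The Appendix states the classical formulas that we
quote.

The devices used here are old. Writing a fundamental solution as an integral of
oscillating exponentials is the proper-time method of Fock and Schwinger
\cite{sw}. The powers $Q_\pm^{\lambda}$ and $(Q\pm i0)^\lambda$ are handled as
Gelfand and Shilov \cite[Ch.~III]{gs} handle those of a quadratic form, and
their relation to $e^{i\tau Q}$ by a Mellin transform is standard. Bauer,
Froehly and Markina \cite[\S5]{bfm} verify a fundamental solution of an
ultra-hyperbolic operator by recognizing a total derivative under an integral,
as we do. Garofalo \cite{ga} obtains the analogous formula for the
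Baouendi--Grushin operator by integrating the heat kernel in time, through
Bessel functions and a Hankel transform. What we have not found in earlier work
is the use of (\ref{key}) and of its factorized boundary term for the Tricomi
operator.

\section{Preliminaries}\label{pr}

We denote by $\Sch$ the Schwartz space on $\R^{n+1}$. Complex powers are
principal values. For $\Re s<0$, let $Q_\pm^{-s}$ be the continuous function
equal to $|Q|^{-s}$ in $D^n_\pm$ and to zero elsewhere. For other $s$, the
distribution $Q_\pm^{-s}$ is defined, as in \cite{gs}, by analytic continuation
of $\la Q_\pm^{-s},\phi\ra$, $\phi\in C_c^\infty$. Lemma \ref{l2} will show that
the continuation to $s=a$ exists.

All the estimates we need come from the following lemma, in which
$L=\p_{x_1}\cdots\p_{x_n}\p_y$.

\begin{lemma}\label{l1}
There is a constant $C$ such that, for $\phi\in\Sch$ and $\tau>0$,
\begin{equation}\label{decay}
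|\la e^{\pm i\tau Q},\phi\ra|\le
\min\big(\|\phi\|_{L^1},\;C\tau^{-a-2/3}\|L\phi\|_{L^1}\big).
\end{equation}
Moreover, in $\Sch'$,
\begin{equation}\label{limit}
\lim_{\tau\to\infty}\tau^{a+1}y\,e^{i\tau Q}
=\Big(\frac{\sqrt\pi\,e^{i\pi/4}}3\Big)^n\,
\frac{i\,\Gamma(2/3)}{2^{4/3}\sqrt3}\;\delta .
\end{equation}
\end{lemma}

\noindent{\bf Proof.} For $m=0,1$ set
\[
A(v)=\int_{-\infty}^v e^{9iu^2}\,du,\qquad
B_m(v)=\int_{-\infty}^v u^me^{4iu^3}\,du .
\]
By (\ref{fres}) these improper integrals converge at both ends. Hence $A$ and
$B_m$ are bounded and tend to zero at $-\infty$. The same formula gives
\[
A(\infty)=\frac{\sqrt\pi\,e^{i\pi/4}}3,\qquad
B_1(\infty)=2i\Im\int_0^\infty ue^{4iu^3}du
=\frac{i\,\Gamma(2/3)}{2^{4/3}\sqrt3}.
\]
The functions
$G_{m,\tau}=A(\tau^{1/2}x_1)\cdots A(\tau^{1/2}x_n)B_m(\tau^{1/3}y)$ are bounded
uniformly in $\tau$, and
\[
LG_{0,\tau}=\tau^{a+2/3}e^{i\tau Q},\qquad
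LG_{1,\tau}=\tau^{a+1}y\,e^{i\tau Q}.
\]
The first equality and its complex conjugate give the second bound in
(\ref{decay}) after an integration by parts; the first bound is obvious.

As $\tau\to\infty$, $G_{1,\tau}$ converges boundedly, almost everywhere, to
$A(\infty)^nB_1(\infty)H$, where $H$ is the characteristic function of the
positive orthant. Since $LH=\delta$, we obtain (\ref{limit}). $\Box$

\section{A complex fundamental solution}\label{cx}

By (\ref{decay}), the formula
\begin{equation}\label{Us}
\la U_s^\pm,\phi\ra=\frac{e^{\mp i\pi s/2}}{\Gamma(s)}
\int_0^\infty\tau^{s-1}\la e^{\pm i\tau Q},\phi\ra\,d\tau
\end{equation}
defines tempered distributions that are holomorphic in the strip
$0<\Re s<a+2/3$. Put $U=U_a^+$. This is the distribution usually written
$(Q+i0)^{-a}$, as the next lemma confirms.

\begin{lemma}\label{l2}
The distributions $Q_\pm^{-a}$ exist, are real and tempered, and satisfy
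\begin{equation}\label{split}
U=Q_+^{-a}+e^{-i\pi a}Q_-^{-a}.
\end{equation}
The support of $Q_\pm^{-a}$ is $\overline{D^n_\pm}$, and
$Q_\pm^{-a}=|Q|^{-a}$ in $D^n_\pm$.
\end{lemma}

\noindent{\bf Proof.} Let $0<s<5/6$; this interval lies in the strip for every
$n$. Insert $e^{-\ep\tau}$ in (\ref{Us}). By (\ref{euler}), Fubini's theorem and
dominated convergence,
\[
U_s^\pm=\lim_{\ep\to0+}e^{\mp i\pi s/2}(\ep\mp iQ)^{-s}\quad\text{in }\Sch'.
\]
Now $\Re(\ep-iQ)^{-s}\ge\cos(\pi s/2)\,|\ep-iQ|^{-s}$. Testing against
$\phi\ge0$ and using Fatou's lemma, we see that $|Q|^{-s}$ is locally
integrable. Thus $Q_\pm^{-s}$ is given by an ordinary integral, holomorphic for
$\Re s<5/6$, and the limit may be taken pointwise:
\begin{equation}\label{pm}
U_s^\pm=Q_+^{-s}+e^{\mp i\pi s}Q_-^{-s}.
\end{equation}
Solving these two equations, we find
\[
Q_-^{-s}=\frac{U_s^--U_s^+}{2i\sin\pi s},\qquad
Q_+^{-s}=\frac{e^{i\pi s}U_s^+-e^{-i\pi s}U_s^-}{2i\sin\pi s}.
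\]
The right sides continue $Q_\pm^{-s}$, as tempered distributions satisfying
(\ref{pm}), to all non-integer points of the strip, and $a$ is such a point.
They are real at $s=a$ because $U_a^-=\overline{U_a^+}$.

If $\phi\in C_c^\infty(\{Q\ne0\})$, then $\int_{D^n_\pm}|Q|^{-s}\phi$ is entire
in $s$. So $Q_\pm^{-a}$ equals $|Q|^{-a}$ in $D^n_\pm$ and vanishes in
$D^n_\mp$. The complement of $D^n_\mp$ is $\overline{D^n_\pm}$, since $Q$ is
strictly increasing in $y$. This determines the support. $\Box$

\begin{theorem}\label{t0}
We have
\begin{equation}\label{PU}
PU=\frac{e^{i\pi/6}}{\sqrt3\,C_+}\,\delta .
\end{equation}
\end{theorem}

\noindent{\bf Proof.} We compute
\[
PQ=(18n+24)y=36(a+1)y,\qquad y|\nabla_xQ|^2+(\p_yQ)^2=36\,yQ .
\]
Therefore $Pe^{i\tau Q}=36y\big(i(a+1)\tau-\tau^2Q\big)e^{i\tau Q}$, which is
(\ref{key}). Since $P$ is formally self-adjoint, integration of (\ref{key}) over
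$(0,T)$ gives, for $\phi\in\Sch$,
\[
\int_0^T\tau^{a-1}\la e^{i\tau Q},P\phi\ra\,d\tau
=36i\,\la T^{a+1}y\,e^{iTQ},\phi\ra .
\]
Let $T\to\infty$. By (\ref{Us}) and (\ref{limit}),
\[
e^{i\pi a/2}\,\Gamma(a)\,PU
=-e^{i\pi n/4}\,2^{2/3}\,3^{3/2-n}\,\pi^{n/2}\,\Gamma(2/3)\,\delta .
\]
As $n/4-a/2=1/6$, this is (\ref{PU}). $\Box$

\medskip
The coefficients of $P$ are real. Hence (\ref{split}) and (\ref{PU}) show that,
for every real $\theta$, the distribution
\begin{equation}\label{V}
V_\theta=\Im(e^{i\theta}U)=\sin\theta\;Q_+^{-a}+\sin(\theta-\pi a)\,Q_-^{-a}
\end{equation}
satisfies
\begin{equation}\label{PV}
PV_\theta=\frac{\sin(\theta+\pi/6)}{\sqrt3\,C_+}\,\delta .
\end{equation}
It only remains to choose $\theta$.

\section{The solution supported in $\overline{D^n_-}$}\label{hy}

\begin{theorem}\label{t1}
The distribution $F_-$ of {\rm(\ref{Fm})} is a tempered fundamental solution of
$P$, with support $\overline{D^n_-}$.
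\end{theorem}

\noindent{\bf Proof.} By (\ref{refl}), $C_-=-2\sqrt3\,C_+\sin\pi a$. Thus
$F_-=2\sqrt3\,C_+V_0$, and (\ref{PV}) gives $PF_-=\delta$. Lemma \ref{l2} gives
the remaining assertions. $\Box$

\medskip
\noindent{\bf Remarks. 1.} The support is the whole solid conoid for every $n$.
Thus Huygens' principle fails in all dimensions, as observed in \cite{bc}.

{\bf 2.} For $n=1,2$ we have $a<5/6$, so $Q_\pm^{-a}$ are locally integrable
functions. For $n\ge3$ we have $a>1$, and $|Q|^{-a}$ is not integrable on either
side of the surface $Q=0$. The assertion of local integrability in the
introduction of \cite{bc} must therefore be restricted to $n\le2$. Section
\ref{ft} confirms that analytic continuation gives exactly the distributions
which \cite{bc} defines by inverse Fourier transform.

\section{The solution supported in $\overline{D^n_+}$}\label{el}

\begin{theorem}\label{t2}
The distributions $F^\sharp$ and $F_+$ of {\rm(\ref{Fs})} and {\rm(\ref{Fp})}
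are tempered fundamental solutions of $P$. The support of $F_+$ is
$\overline{D^n_+}$.
\end{theorem}

\noindent{\bf Proof.} Since $\sin(\pi/6-\pi a)=\cos(n\pi/2)$, we have
$F^\sharp=2C_+V_{\pi/6}$, and (\ref{PV}) gives $PF^\sharp=\delta$. The choice
$\theta=\pi a$ gives
\[
P(C_+Q_+^{-a})=\frac{\sin(\pi a+\pi/6)}{\sqrt3\,\sin\pi a}\,\delta .
\]
Modulo $\pi$, the angle $\pi a$ is $\pi/6$ for odd $n$ and $-\pi/3$ for even
$n$. The quotient is accordingly $1$ or $1/3$, so $PF_+=\delta$. Lemma \ref{l2}
gives the remaining assertions. $\Box$

\medskip
\noindent{\bf Remarks. 1.} For even $n$, the solution $F_+$ is defined in
\cite{bc} as $3F^\sharp-2F_-$ (Remark 3 after Theorem 5.1 there). That
definition is correct and agrees with (\ref{Fp}), because
$C_-=3C_+\cos(n\pi/2)$ for even $n$. The combination is then said to equal
$C_+Q_+^{-a}$, and this constant is repeated in \cite{bc2}. The proof above
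shows that $P(C_+Q_+^{-a})=\delta/3$ for even $n$.

{\bf 2.} The factor 3 can be checked by hand when $n=2$. For bounded $y$ and
large $R$,
\[
\int_{|x|<R}Q_+^{-2/3}\,dx
=\frac\pi3\Big((9R^2+4y^3)^{1/3}-2^{2/3}\max(y,0)\Big).
\]
The $y$-derivative jumps by $-2^{2/3}\pi/3=1/(3C_+)$ at $y=0$.

\section{The partial Fourier transforms}\label{ft}

Nothing above depends on this section. Let $\tilde u(\xi,y)$ denote the Fourier
transform of $u$ in $x$, with kernel $e^{-i\la x,\xi\ra}$, and put
\[
t=\frac23|y|^{3/2},\qquad \gamma=-\frac{2^{2/3}}{3^{4/3}\,\Gamma(2/3)} .
\]

\begin{theorem}\label{t3}
The partial Fourier transforms of $F_-$ and $F^\sharp$ are the locally
integrable functions
\begin{align*}
\tilde F_-&=\begin{cases}0,&y>0,\\
2^{-1/3}3^{2/3}\,\Gamma(4/3)\,(t/|\xi|)^{1/3}J_{1/3}(t|\xi|),&y<0,
\end{cases}\\
\tilde F^\sharp&=\begin{cases}\gamma\,(t/|\xi|)^{1/3}K_{1/3}(t|\xi|),&y>0,\\
-\pi\gamma\,(t/|\xi|)^{1/3}N_{-1/3}(t|\xi|),&y<0.\end{cases}
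\end{align*}
\end{theorem}

\noindent{\bf Proof.} Insert $e^{-\ep(\tau+1/\tau)}$ in the integral (\ref{Us})
for $U$, and call the result $U_\ep$. By (\ref{decay}), $U_\ep\to U$ in $\Sch'$
as $\ep\to0+$. Set
\[
p=\ep-4iy^3,\qquad q=\ep+i|\xi|^2/36,\qquad k(z)=z^{1/3}K_{1/3}(z).
\]
Formulas (\ref{gauss}) and (\ref{mac}) give
\[
\tilde U_\ep=\frac{e^{i\pi/6}\pi^{n/2}}{3^n\Gamma(a)}
\int_0^\infty\tau^{-4/3}e^{-p\tau-q/\tau}\,d\tau
=\frac{e^{i\pi/6}\pi^{n/2}2^{2/3}}{3^n\Gamma(a)}\,
q^{-1/3}\,k(2\sqrt p\sqrt q).
\]
The function $k$ is bounded and continuous on $\Re z\ge0$. So $\tilde U_\ep$ is
dominated by a constant times $|\xi|^{-2/3}$, which is locally integrable, and
we may pass to the limit pointwise. Here
$q^{-1/3}\to e^{-i\pi/6}6^{2/3}|\xi|^{-2/3}$, while $2\sqrt p\sqrt q$ tends to
$t|\xi|$ if $y>0$ and to $it|\xi|$ if $y<0$. Using (\ref{kir}), we obtain
\[
C_+\tilde U=\gamma\Big(\frac t{|\xi|}\Big)^{1/3}\cdot
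\begin{cases}K_{1/3}(t|\xi|),&y>0,\\[1mm]
\dfrac\pi{\sqrt3}\big(J_{-1/3}(t|\xi|)-e^{i\pi/3}J_{1/3}(t|\xi|)\big),&y<0.
\end{cases}
\]
Since $U$ is even in $x$, its transform commutes with complex conjugation. Hence
\[
\tilde F_-=2\sqrt3\,\Im(C_+\tilde U),\qquad
\tilde F^\sharp=2\Im(e^{i\pi/6}C_+\tilde U).
\]
These are the stated formulas, by (\ref{neu}) and because
$-\sqrt3\,\pi\gamma=2^{-1/3}3^{2/3}\Gamma(4/3)$ by (\ref{refl}). $\Box$

\section{Appendix}

\noindent{\bf I. The Gamma function}

\medskip
Sections \ref{pr}--\ref{el} quote only the following three facts
\cite[\S\S5.5, 5.9]{dlmf}. For $\Re s>0$ and $\Re z>0$,
\begin{equation}\label{euler}
\int_0^\infty\tau^{s-1}e^{-z\tau}\,d\tau=\Gamma(s)z^{-s}.
\end{equation}
For $0<\sigma<1$, the improper integral $\int_0^\infty v^{\sigma-1}e^{iv}dv$
equals $\Gamma(\sigma)e^{i\pi\sigma/2}$. With $v=cu^j$ and $c>0$ this becomes
Fresnel's formula
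\begin{equation}\label{fres}
\int_0^\infty u^me^{icu^j}\,du
=\frac{\Gamma(\sigma)\,e^{i\pi\sigma/2}}{j\,c^\sigma},
\qquad \sigma=\frac{m+1}j\in(0,1).
\end{equation}
Finally, we use the reflection formula and one of its consequences:
\begin{equation}\label{refl}
\Gamma(s)\Gamma(1-s)=\frac\pi{\sin\pi s},\qquad
\Gamma(2/3)\Gamma(4/3)=\frac{2\pi}{3^{3/2}}.
\end{equation}

\medskip
\noindent{\bf II. Formulas used only in Section \ref{ft}}

\medskip
For $\tau>0$, the Fourier transform of $e^{9i\tau|x|^2}$ is
\cite[Theorem 7.6.1]{ho}
\begin{equation}\label{gauss}
\Big(\frac\pi{9\tau}\Big)^{n/2}e^{i\pi n/4}\,e^{-i|\xi|^2/(36\tau)}.
\end{equation}
The function $k(z)=z^{1/3}K_{1/3}(z)$ has the representation
\begin{equation}\label{mac}
\int_0^\infty\tau^{-4/3}e^{-p\tau-q/\tau}\,d\tau
=2^{2/3}q^{-1/3}\,k(2\sqrt p\sqrt q),\qquad \Re p>0,\ \Re q>0.
\end{equation}
This is \cite[10.32.10]{dlmf} for positive $p$ and $q$, and it extends by
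analyticity.

We have $K_{1/3}=(\pi/\sqrt3)(I_{-1/3}-I_{1/3})$, and
$I_\nu(ir)=e^{i\pi\nu/2}J_\nu(r)$ for $r>0$ \cite[\S10.27]{dlmf}. It follows
that $k$ is continuous on $\Re z\ge0$, including at the origin, and that
\begin{equation}\label{kir}
k(ir)=\frac\pi{\sqrt3}\,r^{1/3}\big(J_{-1/3}(r)-e^{i\pi/3}J_{1/3}(r)\big).
\end{equation}
It is bounded on that half-plane because $K_\nu(z)\sim(\pi/2z)^{1/2}e^{-z}$
there as $|z|\to\infty$ \cite[\S10.40]{dlmf}. Lastly, the definition
$N_\nu=(J_\nu\cos\nu\pi-J_{-\nu})/\sin\nu\pi$ of the Neumann function gives
\begin{equation}\label{neu}
\sqrt3\,N_{-1/3}=2J_{1/3}-J_{-1/3}.
\end{equation}

\end{document}
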